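\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{On a family of strongly regular graphs with polylogarithmic cliques and cocliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paley graphs of prime order are conjectured to have only polylogarithmic cliques, but the proven bounds remain at the square root of the order. It has not even been known whether any family of strongly regular graphs has only polylogarithmic cliques and cocliques. We show that such families exist. For every prime power $r\equiv1\pmod4$ and infinitely many powers $v$ of $r$ we obtain self-complementary Cayley graphs with the parameters of the Paley graph of order $v$ and with clique number $(\log v)^{O_r(1)}$. For $r\equiv3\pmod4$ the same construction gives doubly regular tournaments with only polylogarithmic transitive subtournaments. The method is to exchange relations without changing intersection numbers, as in the analysis of the Brouwer--Ivanov--Klin graphs by Ch.~Pech and M.~Pech. We make many such exchanges independently, in a sheared version of a product construction of Turyn.
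\end{abstract}
\maketitle

\section{Introduction}

A graph on $v$ vertices is \emph{strongly regular} with parameters $(v,k,\lambda,\mu)$ if two vertices have $k$, $\lambda$, or $\mu$ common neighbours according to whether they are equal, adjacent, or distinct and non-adjacent. We are concerned with the parameters that come closest to those of a random graph, and with their directed counterpart.

\begin{definition}
A \emph{conference graph} is a strongly regular graph with parameters $(v,\frac{v-1}2,\frac{v-5}4,\frac{v-1}4)$. A tournament on $v$ vertices is \emph{doubly regular} if every vertex has $\frac{v-1}2$ out-neighbours and any two distinct vertices have $\frac{v-3}4$ common out-neighbours.
\end{definition}

The standard examples are the Paley graphs and Paley tournaments. Their vertex set is $\F_v$, and $(x,y)$ is an arc if $y-x$ is a non-zero square. We regard a graph as a symmetric digraph, so that one not need to treat the two cases separately.

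\begin{definition}
For a graph $\Gamma$ let $\tau(\Gamma)$ be the maximum of its clique number and its independence number. For a tournament $\Gamma$ let $\tau(\Gamma)$ be the largest order of a transitive subtournament.
\end{definition}

Every $\Gamma$ of order $v$ satisfies $\tau(\Gamma)\ge\frac12\log_2v$. A well-known conjecture says that $\tau(\Gamma)\le(\log v)^{O(1)}$ for the Paley graphs of prime order (cf.~\cite[Entry 12]{Ban26}). Research around this conjecture has gone in two directions. One keeps strong regularity, and the other gives it up in exchange for randomness:
\begin{description}
\item[1947] Erd\H{o}s shows that $\tau\le(2+o(1))\log_2v$ for almost all graphs (cf.~\cite{Erd47}).
\item[1973] Delsarte's bound gives $\tau\le\sqrt v$ for conference graphs (cf.~\cite{Del73}). The Paley graphs of square order attain it.
\item[1995] Alon and Orlitsky find self-complementary Cayley graphs with $\tau=O(\log^2v)$, without requiring strong regularity (cf.~\cite{AO95}).
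\item[2016] Momihara and Suda prove bounds of order $\sqrt v$ for doubly regular tournaments (cf.~\cite{MS16}).
\item[2018] Greaves and Soicher lower Delsarte's bound by one for infinitely many orders of conference graphs (cf.~\cite{GS18}).
\item[2021] Hanson and Petridis prove $\tau\le(1+o(1))\sqrt{v/2}$ for Paley graphs of prime order (cf.~\cite{HP21}; for prime powers see Yip \cite{Yip22}).
\item[2021] Asgarli and Yip obtain, conditionally, the bound $\sqrt v-1$ for cliques in a large class of cyclotomic conference graphs of square order (cf.~\cite{AY21}).
\item[2024] Conlon, Fox, Pham, and Yepremyan improve the result of Alon and Orlitsky to $(2+o(1))\log_2v$, again without strong regularity (cf.~\cite{CFPY24}).
\item[2026] Kim, Yip, and Yoo sharpen the Hanson--Petridis bound in a lower order term (cf.~\cite{KYY26}).
\end{description}
All results in this list that keep strong regularity stop at the order of $\sqrt v$. We know of no published family of strongly regular graphs, or of doubly regular tournaments, for which even $\tau=O(v^{1/2-\eta})$ has been proved with some $\eta>0$. In particular, the existence version of the conjecture has been open:

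\begin{problem}\label{problem}
Is there an infinite family of strongly regular graphs with $\tau\le(\log v)^{O(1)}$? Can it consist of conference graphs? Is there such a family of doubly regular tournaments?
\end{problem}

We answer all three questions affirmatively. Our starting point is the analysis by Ch.~Pech and M.~Pech \cite{PP19} of the graphs of Brouwer, Ivanov, and Klin \cite{BIK89}. These graphs are defined by a hyperbolic quadric $Q\subseteq\F_2^{2m}$ and a maximal singular subspace $S$. In \cite{PP19} the relevant subgraphs are cut into parts, and the adjacency between two parts is read off a smaller coherent configuration. The relations given by $Q\setminus S$ and by $\F_2^{2m}\setminus Q$ turn out to be exchangeable: replacing one by the other can change the graph while leaving the counts intact. Much of the symmetry used there comes from shears that fix $S$ pointwise.

The exchange has a simple description in terms of the Fourier transform. The function $1_{Q\setminus S}-1_{\F_2^{2m}\setminus Q}$ and the function $1_S$ have complementary supports, and so have their transforms. Hence either function can change its sign without affecting the modulus of the transform of their sum. We construct, in odd characteristic, a large number of functions with this property. Shears are used to put their supports into general position, and the signs are then chosen at random.

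Several further ingredients are borrowed. The skeleton of our construction is Turyn's product formula for conference matrices \cite{Tur71}. Muzychuk \cite{Muz10} obtained exponentially many doubly regular tournaments on $\F_q^3$ by choosing signs on the orbits of a linear group. Random unions of colour classes are the \emph{random entangled graphs} of \cite{CFPY24}. The clique bound proved there requires colour classes of bounded valency, whereas ours have valency at least $\sqrt v$. The main new point of this paper is a condition that can replace bounded valency and is compatible with strong regularity (Proposition~\ref{noladder}).

\section{Constructions and results}

Throughout, $r$ is a fixed odd prime power and $\chi$ is the quadratic character of $\F_r$, with $\chi(0)=0$. Let $F$ be a finite extension field of $\F_r$, with a non-trivial additive character $\psi$. The Fourier transform of a function $g$ on $V=F^m$ is
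\[
\widehat g(\xi)\coloneqq\sum_{x\in V}g(x)\,\psi(\xi^Tx)\qquad(\xi\in V).
\]
By $\delta$ we denote the characteristic function of $\{0\}\subseteq F$.

\begin{definition}
A \emph{piece} on $V$ is a non-zero function $g\colon V\to\{0,1,-1\}$ such that
\begin{itemize}
\item $g(\alpha x)=\chi(\alpha)g(x)$ for all $\alpha\in\F_r$ and $x\in V$,
\item $|\widehat g(\xi)|^2\in\{0,|V|\}$ for all $\xi\in V$.
\end{itemize}
A family $\cG$ of pieces is a \emph{switching system} if both $(\supp g)_{g\in\cG}$ and $(\supp\widehat g)_{g\in\cG}$ are partitions of $V\setminus\{0\}$. The sets $\supp g$ are the \emph{cells} of $\cG$.
\end{definition}

Every cell $K$ satisfies $K=-K$. Since Gauss sums have modulus $\sqrt r$, the family $\{\chi\}$ is a switching system on $\F_r$. Moreover, if $L\colon V'\to V$ is an $\F_r$-linear bijection and $\cG$ is a switching system on $V$, then $\cG^L\coloneqq\{g\circ L\mid g\in\cG\}$ is a switching system on $V'$. This is because $L$ induces a bijection between the non-trivial characters of the two spaces.

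\begin{construction}\label{switching}
Let $\cG$ be a switching system on $V$, and let $\eps\in\{1,-1\}^{\cG}$. Put $f_\eps\coloneqq\sum_{g\in\cG}\eps_g\,g$. The digraph $\Gamma(\cG,\eps)$ has vertex set $V$ and arc set
\[
\{(x,y)\mid f_\eps(y-x)=1\}.
\]
\end{construction}

Large switching systems will be assembled from small ones along a cycle. Let $m\ge3$ be odd, and index the coordinates of $F^m$ by $\Z_m$.

\begin{definition}
A \emph{tile} starting at $l\in\Z_m$ is one of the sequences $(l)$, $(l,l+1)$, $(l,l+1,l+2)$. These are called \emph{single}, \emph{short}, and \emph{long}, respectively. A \emph{tiling} is a set of tiles that covers each position exactly once, and in which either all tiles are single or none is. The tiling by single tiles is called \emph{trivial}, and its \emph{key} is $0$. Any other tiling contains a long tile, since $m$ is odd. Its \emph{key} is the least $l\in\{0,\dots,m-1\}$ at which a long tile starts.
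\end{definition}

\begin{construction}\label{product}
For each $\kappa\in\Z_m$ let $\cG_\kappa$ be a switching system on $F$, and let $\sigma_\kappa\in F$. Take a tiling $\cT$, and let $\kappa$ be its key. For each tile of $\cT$ choose one factor from the following list:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
\text{tile}&\text{factor}\\\hline
(l)&g(x_l)\\
(l,l+1)&g'(x_l-\sigma_\kappa x_{l+1})\,g(x_{l+1})\quad\text{or}\quad\delta(x_l-\sigma_\kappa x_{l+1})\\
(l,l+1,l+2)&g(x_l)\,\delta(x_{l+1})
\end{array}
\]
Here $g,g'\in\cG_\kappa$ are chosen anew for each tile. The product of the chosen factors is a function $h$ on $F^m$, and we call $\kappa$ the \emph{key} of $h$. The \emph{sheared product} of $(\cG_\kappa,\sigma_\kappa)_{\kappa\in\Z_m}$ is the family of all functions obtained in this way, from all tilings and all choices of factors.
\end{construction}

If all $\sigma_\kappa$ vanish and all $\cG_\kappa$ consist of the same single function, then these are the summands in Turyn's formula. We show in Proposition~\ref{issystem} that a sheared product is always a switching system. To obtain our graphs we apply it twice. From now on put
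\[
\rho\coloneqq1-\frac1r,\qquad D\coloneqq\min\{n\in\mathbb N\mid\rho^n\le r^{-6}\},\qquad e\coloneqq r^D+D,\qquad d\coloneqq4e+3.
\]
These numbers depend on $r$ only, and $D\ge7$.

\begin{construction}\label{concrete}
Let $m>r^D$ be odd, and let $t$ be the least odd number with $r^t\ge m$. Put $q\coloneqq r^t$ and $F\coloneqq\F_q$. Then $t>D$ and $m\le q<r^2m$.

Let $\cB$ be the sheared product of $t$ copies of $(\{\chi\},0)$, a family of functions on $\F_r^t$. Choose $\F_r$-linear bijections $L_\kappa\colon F\to\F_r^t$ for $\kappa\in\Z_m$, such that the systems $\cG_\kappa\coloneqq\cB^{L_\kappa}$ satisfy the following condition:
\begin{itemize}
\item[$(*)$] Any $D+1$ points of $F$ that are affinely independent over $\F_r$ lie in a common translate of a cell of $\cG_\kappa$ for at most $D$ values of $\kappa$.
\end{itemize}
Such a choice exists by Lemma~\ref{generic} below. Choose also pairwise distinct elements $\sigma_\kappa\in F$. Let $\cH^{(m)}$ be the sheared product of $(\cG_\kappa,\sigma_\kappa)_{\kappa\in\Z_m}$, and put
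\[
\Gamma^{(m)}_\eps\coloneqq\Gamma(\cH^{(m)},\eps).
\]
\end{construction}

Problem~\ref{problem} is solved by the following theorem.

\begin{theorem}\label{mainthm}
Let $r$ be an odd prime power, let $m>r^D$ be odd, and let $v=q^m=r^{tm}$. Then
\begin{enumerate}
\item for $r\equiv1\pmod4$, every $\Gamma^{(m)}_\eps$ is a self-complementary Cayley graph and a conference graph of order $v$,
\item for $r\equiv3\pmod4$, every $\Gamma^{(m)}_\eps$ is a doubly regular Cayley tournament of order $v$,
\item in both cases, all but a fraction of at most $v^{-2}$ of the sign vectors $\eps$ satisfy
\[
\tau(\Gamma^{(m)}_\eps)<(\log_2v)^{6d}.
\]
\end{enumerate}
\end{theorem}

Claims (1) and (2) are proved in Section~\ref{sec:regular}. Claim (3) is prepared in Section~\ref{sec:cells} and proved in Section~\ref{sec:cliques}.

\section{Regularity of the graphs $\Gamma^{(m)}_\eps$}\label{sec:regular}

We first check that the signs have no influence on the parameters.

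\begin{lemma}\label{regular}
Let $\cG$ be a switching system on $V$, and let $\eps\in\{1,-1\}^{\cG}$. If $r\equiv1\pmod4$, then $\Gamma(\cG,\eps)$ is a self-complementary conference graph. If $r\equiv3\pmod4$, then it is a doubly regular tournament.
\end{lemma}
\begin{proof}
Put $f\coloneqq f_\eps$ and $v\coloneqq|V|$. By the two partition conditions, $f(0)=\widehat f(0)=0$, while $|f|=1$ and $|\widehat f|^2=v$ on $V\setminus\{0\}$. Consider the matrix $W\coloneqq(f(y-x))_{x,y\in V}$. The characters of $V$ form an orthogonal basis of eigenvectors of $W$, with eigenvalues $\widehat f(\xi)$. Hence, with $J$ denoting the all-one matrix,
\[
WJ=0,\qquad WW^T=vI-J,\qquad W^T=\chi(-1)W.
\]
The adjacency matrix of $\Gamma(\cG,\eps)$ is $A=\frac12(J-I+W)$. Therefore
\[
4AA^T=(v+1)I+(v-3)J-W-W^T.
\]
For $W^T=W$ this gives the parameters of a conference graph, and for $W^T=-W$ those of a doubly regular tournament. Finally, multiplication by a non-square of $\F_r$ turns $f$ into $-f$. So it exchanges arcs and non-arcs between distinct vertices.
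\end{proof}

\begin{proposition}\label{issystem}
Every sheared product is a switching system on $F^m$.
\end{proposition}

For the proof we need two facts about tilings. Call $l$ a \emph{descent} of $x\in F^m$ if $x_l\ne0$ and $x_{l+1}=0$. We say that $x$ \emph{fits} a tiling, or that $\xi$ \emph{dually fits} it, if the respective condition in the following table holds for each of its tiles:
\begin{equation}\label{fit}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{tile}&\text{condition on }x&\text{condition on }\xi\\\hline
(l)&x_l\ne0&\xi_l\ne0\\
(l,l+1)&l\text{ is not a descent}&\xi_l\ne0\text{ or }\xi_{l+1}=0\\
(l,l+1,l+2)&l\text{ is a descent}&\xi_l\ne0\text{ and }\xi_{l+2}=0
\end{array}
\end{equation}
Every tiling has a single tile or a long tile. So the zero vector neither fits nor dually fits any tiling.

\begin{lemma}\label{primal}
Every non-zero $x\in F^m$ fits exactly one tiling.
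\end{lemma}
\begin{proof}
If no coordinate of $x$ vanishes, then $x$ has no descent, and it fits only the trivial tiling. Otherwise $x$ does not fit the trivial tiling, and it has a descent $l$.

Extend $x$ periodically to $\Z$. Consider walks on $\Z$ that go from $j$ to $j+3$ if $j$ is a descent, and from $j$ to $j+2$ otherwise. Passing to the starting points of the tiles identifies the tilings that $x$ fits with the two-sided infinite walks that are invariant under translation by $m$.

Since $x_l\ne0$ and $x_{l+1}=0$, neither $l-1$ nor $l+1$ is a descent. Hence a walk that starts at or before $l$ cannot jump over both $l$ and $l+1$. From either of these positions it goes to $l+3$. So every invariant walk passes through $l+3$, and there is at most one such walk. Conversely, apply the same observation to the descent $l+m\ge l+3$. It shows that the walk starting at $l+3$ reaches $l+m+3$. Repeating this segment periodically gives an invariant walk.
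\end{proof}

\begin{lemma}\label{dual}
Every non-zero $\xi\in F^m$ dually fits at least one tiling.
\end{lemma}
\begin{proof}
If no coordinate of $\xi$ vanishes, take the trivial tiling. Otherwise choose $l$ with $\xi_l\ne0$, and cover the positions $l-1,l-2,\dots,l-m$ from right to left as follows. Let $j$ be the rightmost uncovered position. If $\xi_j\ne0$, place a monomer $(j)$. If $\xi_j=0$, place a domino $(j-1,j)$. Since $\xi_{l-m}\ne0$, the process does not go beyond $l-m$. So it covers $\Z_m$ exactly. At least one domino is used, because $\xi$ has a vanishing coordinate.

On the cycle, every maximal run of monomers is followed by a domino. Join the monomers of each run in pairs, from left to right, to form short tiles. If one monomer is left over, join it with the following domino to form a long tile. Regard the remaining dominoes as short tiles. Then $\xi$ satisfies the conditions in \eqref{fit} for all of these tiles.
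\end{proof}

\begin{proof}[Proof of Proposition~\ref{issystem}]
Put $q\coloneqq|F|$. Fix a tiling $\cT$ with key $\kappa$, and write $\sigma\coloneqq\sigma_\kappa$. We regard each factor as a function of the coordinates of its tile, and compute its Fourier transform in these coordinates.

The factors of a single tile have the transforms $\widehat g(\xi_l)$. Those of a long tile have the transforms $q\,\widehat g(\xi_l)\,\delta(\xi_{l+2})$. For a short tile put
\[
u\coloneqq x_l-\sigma x_{l+1},\qquad\eta\coloneqq\xi_{l+1}+\sigma\xi_l.
\]
Then $\xi_lx_l+\xi_{l+1}x_{l+1}=\xi_lu+\eta x_{l+1}$. So the factors $g'(u)g(x_{l+1})$ and $\delta(u)$ have the transforms $\widehat{g'}(\xi_l)\,\widehat g(\eta)$ and $q\,\delta(\eta)$. The supports of these factors partition the complement of
\[
\{u\ne0,\ x_{l+1}=0\}=\{x_l\ne0,\ x_{l+1}=0\},
\]
and the supports of their transforms partition the complement of
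\[
\{\xi_l=0,\ \eta\ne0\}=\{\xi_l=0,\ \xi_{l+1}\ne0\}.
\]
Neither set depends on $\sigma$. This is why different keys may use different shears.

Thus, for each tile, the supports of the available factors partition the set described in the second column of \eqref{fit}. The supports of their transforms partition the set described in the third column. For a tile of length $n$, all non-zero values of the transforms have modulus $q^{n/2}$.

Now let $h$ be a product of factors over the tiles of $\cT$. Then $h\ne0$ and $|\widehat h|^2\in\{0,q^m\}$. The number of members of $\cG_\kappa$ occurring in a factor, counted with multiplicity, has the parity of the length of the tile. So their total number in $h$ is odd, and $h(\alpha x)=\chi(\alpha)h(x)$ for all $\alpha\in\F_r$. Hence $h$ is a piece.

The supports of the pieces that arise from $\cT$ partition the set of vectors that fit $\cT$. By Lemma~\ref{primal}, the supports of all pieces partition $F^m\setminus\{0\}$. Likewise, by Lemma~\ref{dual}, the union of the supports of their transforms is $F^m\setminus\{0\}$. Parseval's identity gives $|\supp\widehat h|=|\supp h|$ for each piece $h$. Therefore $\sum_h|\supp\widehat h|=q^m-1$, and this union is disjoint.
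\end{proof}

Proposition~\ref{issystem} and Lemma~\ref{regular} give claims (1) and (2) of Theorem~\ref{mainthm}.

\section{The cells of $\cH^{(m)}$}\label{sec:cells}

Random signs alone would not suffice. To see the obstacle, consider the unsheared system $\cB$ and the non-zero vectors of $\F_r^t$ that are supported on the positions $1,3,\dots,t-2$. The cell of such a vector $x$ depends only on its first non-zero position $l$, and the corresponding piece has the value $\chi(x_l)$. Whatever signs are chosen, at least half of these pieces receive the same sign. The $0$--$1$ vectors supported on their positions then show that $\tau\ge2^{(t-1)/4}$.

In this section we prove that in $\cH^{(m)}$ such lexicographic configurations have bounded depth. We begin by supplying the choice that was postponed in Construction~\ref{concrete}.

\begin{lemma}\label{generic}
The maps $L_\kappa$ can be chosen such that $(*)$ holds.
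\end{lemma}
\begin{proof}
In $\cB$, the support of a factor has $r-1$ elements for a single tile, $(r-1)^2$ or $r$ elements for a short tile, and $(r-1)r$ elements for a long tile. Since $r\le(r-1)^2$, every cell of $\cB$ has at most $(r-1)^t=\rho^tq$ elements.

Say that a switching system \emph{traps} a tuple $w=(w_1,\dots,w_D)$ if for some $z$ the points $z,z+w_1,\dots,z+w_D$ lie in one cell. The point $z$ determines this cell. So $\cB$ traps at most $q(\rho^tq)^D$ tuples.

Choose the $L_\kappa$ independently and uniformly at random. Let $w\in F^D$ be linearly independent over $\F_r$. Then $(L_\kappa w_1,\dots,L_\kappa w_D)$ is uniformly distributed over the linearly independent $D$-tuples in $\F_r^t$. Their number is $\prod_{i=0}^{D-1}(q-r^i)\ge(\rho q)^D$. So the probability that $\cG_\kappa$ traps $w$ is at most
\[
q\,\rho^{(t-1)D}\le q\,r^{-6(t-1)}\le q^{-2}.
\]
Consequently, the probability that some linearly independent tuple is trapped for $D+1$ different values of $\kappa$ is at most
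\[
q^D\,m^{D+1}\,q^{-2(D+1)}\le q^{-1}<1.
\]
Any choice for which this does not happen satisfies $(*)$.
\end{proof}

\begin{lemma}\label{smallladder}
Let $\kappa_1,\dots,\kappa_n\in\Z_m$ be pairwise distinct, and let $K_i$ be a cell of $\cG_{\kappa_i}$. Suppose that $u_1,\dots,u_n\in F$ satisfy $u_j-u_i\in K_i$ whenever $i<j$. Then $n\le e$.
\end{lemma}
\begin{proof}
No cell contains $0$, so the $u_i$ are pairwise distinct. Suppose that $n\ge r^D+D+1$. Then $u_{D+2},\dots,u_n$ are more than $r^{D-1}$ points, so $D+1$ of them are affinely independent over $\F_r$. These lie in $u_i+K_i$ for each $i\in\{1,\dots,D+1\}$. This contradicts $(*)$.
\end{proof}

\begin{definition}
A \emph{ladder} of length $n$ consists of pieces $h_1,\dots,h_n\in\cH^{(m)}$ with pairwise distinct keys, points $a_1,\dots,a_n\in F^m$, and two distinct points $y,y'\in F^m$, such that for each $i$
\[
a_{i+1},\dots,a_n,\,y,\,y'\in a_i+\supp h_i.
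\]
\end{definition}

\begin{proposition}\label{noladder}
There is no ladder of length $d$.
\end{proposition}
\begin{proof}
Suppose that there is one, and let $\kappa_i$ be the key of $h_i$. We say that a piece \emph{tests} the position $j$ if one of the following holds:
\begin{itemize}
\item one of its single or long tiles starts at $j$;
\item one of its short tiles ends at $j$ and carries a factor of the form $g'(\,\cdot\,)\,g(x_j)$.
\end{itemize}
If $h_i$ tests $j$, then the $j$-th coordinates of all vectors in $\supp h_i$ lie in one cell of $\cG_{\kappa_i}$. Fix $j$, and apply Lemma~\ref{smallladder} to the $j$-th coordinates of those $a_i$ for which $h_i$ tests $j$. It follows that each position is tested by at most $e$ of the pieces $h_1,\dots,h_d$.

Put $w\coloneqq y-y'$, and choose $l$ with $w_l\ne0$. Since $d=4e+3$, there are three indices $i$ for which $h_i$ tests none of the positions $l-2$, $l-1$, $l$, $l+1$. For such an $i$, the tile of $h_i$ that covers $l$ must be short, and its factor must be the one given by $\delta$. Both $y-a_i$ and $y'-a_i$ satisfy the linear equation imposed by this factor, and hence so does $w$. The tile is $(l-1,l)$ or $(l,l+1)$. Accordingly,
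\[
w_{l-1}=\sigma_{\kappa_i}w_l\qquad\text{or}\qquad w_l=\sigma_{\kappa_i}w_{l+1}.
\]
As $w_l\ne0$, each of these two equations holds for at most one value of $\sigma_{\kappa_i}$. But our three indices have distinct keys, and so they give three distinct values. This is a contradiction.
\end{proof}

\section{Cliques of the graphs $\Gamma^{(m)}_\eps$}\label{sec:cliques}

Colour each pair $\{x,y\}$ of distinct points of $F^m$ with the cell of $\cH^{(m)}$ that contains $y-x$. This is well defined, since cells are closed under negation.

\begin{definition}
A subset of $F^m$ is called \emph{rainbow} if no two of its pairs have the same colour.
\end{definition}

Within a rainbow set, different pairs are governed by different signs. So our aim is to find a rainbow subset in every moderately large set. The next lemma is a standard sampling argument from anti-Ramsey theory (cf.~\cite{Bab85,LR95}).

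\begin{lemma}\label{sampling}
Let $s\ge2$. Let $B\subseteq F^m$ have at least two elements and no rainbow subset of size $s$. Then there are a point $a\in B$ and a cell $K$ such that $|B\cap(a+K)|>|B|/s^4$.
\end{lemma}
\begin{proof}
Suppose not. At least one of the sets $B\cap(a+K)$ is non-empty, so $|B|\ge s^4$. Choose $b_1,\dots,b_s\in B$ independently and uniformly at random. For $i\ne j$, the probability that $b_i=b_j$ is at most $s^{-4}$.

Next take two different pairs of indices $\{i,j\}$ and $\{i',j'\}$. We may assume that $j\notin\{i',j'\}$. Fix all points except $b_j$, and suppose that $b_{j'}-b_{i'}$ lies in the cell $K$. The two pairs have the same colour only if $b_j\in b_i+K$. This has probability at most $s^{-4}$.

Altogether we have considered fewer than $s^4$ events. So with positive probability none of them occurs, and then $\{b_1,\dots,b_s\}$ is a rainbow set of size $s$. This is a contradiction.
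\end{proof}

\begin{proposition}\label{rainbow}
Let $s\ge2$. Every subset of $F^m$ with at least $2(qs^4)^d$ elements has a rainbow subset of size $s$.
\end{proposition}
\begin{proof}
Let $B_0$ be a counterexample. We construct sets $B_0\supseteq B_1\supseteq\dots\supseteq B_d$ with $|B_i|\ge2(qs^4)^{d-i}$.

Given $B_{i-1}$, Lemma~\ref{sampling} provides a point $a_i\in B_{i-1}$ and a piece $h_i\in\cH^{(m)}$ with
\[
|B_{i-1}\cap(a_i+\supp h_i)|>|B_{i-1}|/s^4.
\]
Let $\kappa_i$ be the key of $h_i$. Let $B_i$ be a largest subset of this intersection on which the coordinate $\kappa_i$ is constant. Then $|B_i|\ge|B_{i-1}|/(qs^4)$, as required.

We claim that the keys are pairwise distinct. Let $i<j$, and take $y\in B_j$. Both $y$ and $a_j$ belong to $B_i$, so $y-a_j$ vanishes at the position $\kappa_i$. On the other hand $y-a_j\in\supp h_j$, and a single or long tile of $h_j$ starts at $\kappa_j$. So $y-a_j$ does not vanish at $\kappa_j$. Hence $\kappa_i\ne\kappa_j$.

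It follows that the $h_i$, the $a_i$, and any two distinct points of $B_d$ form a ladder of length $d$. This contradicts Proposition~\ref{noladder}.
\end{proof}

Nothing so far has depended on the signs. It remains to apply the first moment argument of Erd\H{o}s \cite{Erd47} to the rainbow sets.

\subsubsection*{Proof of claim (3) of Theorem~\ref{mainthm}}
Choose $\eps$ uniformly at random, and put $s\coloneqq\lceil2\log_2v\rceil+3$. Call a sequence $(b_1,\dots,b_n)$ \emph{positive} if $f_\eps(b_j-b_i)=1$ whenever $i<j$. In a graph the positive sequences are the orderings of cliques. In a tournament they are the transitive subtournaments in their natural order. Our graphs are self-complementary, so in both cases $\tau(\Gamma^{(m)}_\eps)$ is the largest length of a positive sequence.

Let $(b_1,\dots,b_s)$ be an ordering of a rainbow set. Then the values $f_\eps(b_j-b_i)$ with $i<j$ are independent uniform signs. So the probability that some ordering of some rainbow set of size $s$ is positive is at most
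\[
v^s\,2^{-\binom s2}=\bigl(v\,2^{-(s-1)/2}\bigr)^s\le2^{-s}\le v^{-2}.
\]
Suppose that this does not happen. Subsequences of positive sequences are positive, so Proposition~\ref{rainbow} gives
\[
\tau(\Gamma^{(m)}_\eps)<2(qs^4)^d.
\]
Finally, $\log_2v\ge m>r^D\ge162r^2$. In particular $s\le3\log_2v$ and $q<r^2m\le r^2\log_2v$. Thus
\[
2(qs^4)^d\le\bigl(162r^2(\log_2v)^5\bigr)^d\le(\log_2v)^{6d},
\]
and Theorem~\ref{mainthm} is proved.\qed

\section{Outlook}

The connection sets of the digraphs $\Gamma^{(m)}_\eps$ are Paley type partial difference sets for $r\equiv1\pmod4$, and skew Hadamard difference sets for $r\equiv3\pmod4$. So polylogarithmic cliques are compatible with the parameters of the Paley graphs, with a regular elementary abelian group of automorphisms, and with self-complementarity, all at once. For $r=9$ this happens at square orders, where the Paley graph itself has cliques of size $\sqrt v$.

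Theorem~\ref{mainthm} gives no new bound for the Paley graphs. Also, its exponent is very large, and its proof uses random choices. Two questions therefore remain open:
\begin{enumerate}
\item Is there an infinite family of strongly regular graphs with $\tau=O(\log v)$?
\item Can conference graphs with $\tau\le(\log v)^{O(1)}$ be constructed deterministically in time polynomial in $v$?
\end{enumerate}

\end{document}
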